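\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\gev}{\,\mbox{GeV}}
\newcommand{\BDTN}{B\to D\tau\nu}
\newcommand{\BDLN}{B\to D\ell\nu}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Optimal extraction of the charged-Higgs coupling from \boldmath $\BDTN$ \unboldmath decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weighted ratio of $\BDTN$ to $\BDLN$ events that determines the charged-Higgs
coupling $g_S$ with a hadronic error of $0.010$, against $0.024$--$0.033$ for $R(D)$, without
truncating any form-factor expansion. We prove that the weights are statistically optimal and
derive a sharp limit on the precision of any analysis of this decay.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A charged Higgs boson with type-II couplings adds a scalar operator to the $b\to q\tau\nu$
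Hamiltonian ($q=u,c$) \cite{Hou}. In the normalization of Refs.~\cite{NTW,Trine},
\begin{equation}
H_{eff}^{H^+}=-2\sqrt2\,G_FV_{qb}\frac{m_bm_\tau}{M_B^2}\,g_S\,[\bar q_Lb_R][\bar\tau_R\nu_L]+h.c.,
\end{equation}
with $g_S=M_B^2\tan^2\beta/M_H^2$ at tree level. Supersymmetric loops can rescale $g_S$ and make it
complex. The $B\to\tau\nu$ rate is multiplied by $|1-g_S|^2$.
Trine \cite{Trine} predicted $R\equiv\mathcal B(\BDTN)/\mathcal B(\BDLN)=0.31\pm0.02$ in the
standard model (SM), found that the two modes allow $g_S<0.36$ or $1.64<g_S<1.79$, and recommended
differential distributions as the next step. Lattice QCD \cite{MILC} and better $\BDLN$ spectra have
since led to $R^{SM}=0.299(3)$ \cite{BG}, and the current average of predictions is $0.296(4)$
\cite{HFLAV}. These errors correspond to $\delta g_S=0.024$ and $0.033$.

Two lines of work go beyond $R$. The first reduces the dependence on the vector form factor $f_+$, by
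inserting the measured light-lepton spectrum \cite{BKT}, by cutting it at $q^2>m_\tau^2$ \cite{FLR},
or by reweighting it \cite{reweight}. The test of Ref.~\cite{Groote} removes the form factors
altogether, but also removes the scalar amplitude. The second line estimates numerically the
sensitivity of particular distributions \cite{TW,BNP,AMW,Albrecht}.

Here we solve the joint problem. We find the most precise estimator of $g_S$ that is valid for
an arbitrary function $f_+$, and we bound its remaining hadronic error using two lattice ratios and
unitarity. We also determine the largest gain that any use of angles and $\tau$ polarization can bring.
The general tools are known: dispersive bounds \cite{BGL,DM}, optimal observables \cite{OO}, and the
Cauchy--Schwarz argument behind the quantum Cram\'er--Rao bound \cite{QCR}, which was recently applied
to other collider processes \cite{Ai}. To our knowledge, the results in Eqs.~(\ref{limit}),
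(\ref{tradeoff}), (\ref{Rw}) and (\ref{haderr}) are new.

\section{\boldmath FORM FACTORS AND BRANCHING FRACTIONS\unboldmath}

We use the notation
\begin{equation}
t_\pm=(M_B\pm M_D)^2,\quad \lambda=(t_+-q^2)(t_--q^2),\quad \mu=\frac{m_\tau^2}{q^2},\quad
x=\frac{q^2}{M_B^2(1-m_c/m_b)},\quad r=\frac{f_0}{f_+},
\end{equation}
with $M_B=5.27942\gev$, $M_D=1.86723\gev$, $m_\tau=1.7768\gev$ and $m_c/m_b=0.22$.
Let $\mathbf n$ be the direction of the $D$ in the $\tau\nu$ rest frame. Including $H^+$ exchange, the
hadronic current in this frame is $f_+\,(T,H\mathbf n)/\sqrt{q^2}$, where
\begin{equation}
H=\sqrt\lambda,\qquad T=T_0\,(1-g_Sx),\qquad T_0=\sqrt{t_+t_-}\;r.
\label{HT}
\end{equation}
With the third axis along the $\tau^-$, the two $\tau$ helicity amplitudes are, up to a common factor,
\begin{equation}
A_+=\sqrt\mu\,(T+Hn_3),\qquad A_-=H(n_1+in_2).
\label{amp}
\end{equation}
The angular average of $|A_+|^2+|A_-|^2$ is $\mu|T|^2+(2+\mu)H^2/3$. This gives the familiar ratio of
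spectra
\begin{equation}
\frac{d\Gamma_\tau/dq^2}{d\Gamma_\ell/dq^2}=K\left[1-s+s\,|1-g_Sx|^2\right],\quad
K=(1-\mu)^2\,\frac{3\mu T_0^2+(2+\mu)\lambda}{2\lambda},\quad
s=\frac{3\mu T_0^2}{3\mu T_0^2+(2+\mu)\lambda}.
\label{K}
\end{equation}
Here $s$ is the scalar fraction of the SM rate.\footnote{We take $\ell$ massless. For muons,
Eq.~(\ref{K}) is to be divided by the same expression with $m_\tau\to m_\mu$. This effect is of order
$1\%$ on average. It must be kept in central values, but does not matter for the size of the errors.}
Writing $\av{\cdot}$ for the average over the SM $q^2$ spectrum of $\BDTN$, we have
\begin{equation}
R/R^{SM}=1-2\av{xs}\re g_S+\av{x^2s}|g_S|^2 .
\label{Rg}
\end{equation}

The only hadronic quantity in $K$ and $s$ is $r$, which we now bound. Define
$z=(\sqrt{t_+-q^2}-\sqrt{t_+-t_-})/(\sqrt{t_+-q^2}+\sqrt{t_+-t_-})$.
We assume the standard unitarity bounds \cite{BGL} in the form given in Ref.~\cite{BG}, where, as usual,
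weak cuts below $t_+$ are neglected. They state that $F_i=\Phi_if_i=\sum_na^i_nz^n$ obeys
$\sum_n(a^i_n)^2\le1$ for $i=+,0$, with
\begin{equation}
\Phi_+=12.43\,P_+\frac{(1+z)^2\sqrt{1-z}}{(2.54310-0.16426z)^5},\qquad
\Phi_0=10.11\,P_0\frac{(1-z^2)\sqrt{1-z}}{(2.54310-0.16426z)^4}.
\end{equation}
The factors $P_i=\prod_p(z-z_p)/(1-zz_p)$ remove the $B_c$ poles, at masses $6.329$, $6.920$ and
$7.020\gev$ for $f_+$ and at $6.716$ and $7.121\gev$ for $f_0$.

The ratio $r$ is known at three points: $z_0=0$ (zero recoil), $z_1=0.019238$ (recoil parameter
$w=1.16$), and $z_2=0.064590$ ($q^2=0$), where $r=1$ exactly. Ref.~\cite{MILC} gives
\begin{equation}
\big(f_+(z_0),f_+(z_1),f_0(z_0),f_0(z_1)\big)=\big(1.1994(95),\,1.0047(123),\,0.9026(72),\,0.8254(94)\big),
\end{equation}
with correlations $0.8812$, $0.8290$, $0.8032$, $0.7892$, $0.9530$, $0.8682$ for the pairs
$12$, $13$, $14$, $23$, $24$, $34$. Hence
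\begin{equation}
r(z_0)=0.7525(35),\qquad r(z_1)=0.8215(31),\qquad\mbox{correlation }0.86 .
\label{rlat}
\end{equation}
At the three points, $\Phi_0/\Phi_+=6.7299$, $6.1339$ and $4.9874$. Let $p$ be the quadratic polynomial
through the central values of $r\,\Phi_0/\Phi_+$, and let $\hat r$ be the corresponding reference ratio:
\begin{equation}
p(z)=5.0645-1.313\,z+2.62\,z(z-z_1),\qquad
\hat r\equiv p\,\frac{\Phi_+}{\Phi_0}\simeq1-0.02043\,\frac{q^2}{\mbox{GeV}^2}-7.05\times10^{-5}\frac{q^4}{\mbox{GeV}^4}.
\end{equation}
We need the relative deviation $\epsilon=1-\hat r/r$ between the true ratio and this reference.

The function $G\equiv F_0-pF_+$ equals $\epsilon F_0$ and vanishes at $z_2$. Lagrange interpolation with
remainder therefore gives the identity
\begin{equation}
\epsilon(z)F_0(z)=L_0(z)G(z_0)+L_1(z)G(z_1)+z(z-z_1)(z-z_2)\,G[z,z_2,z_1,z_0],
\label{interp}
\end{equation}
where $L_0=(z-z_1)(z-z_2)/(z_1z_2)$, $L_1=z(z_2-z)/(z_1(z_2-z_1))$, and square brackets denote divided
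differences. By Eq.~(\ref{rlat}), $G(z_0)=(0\pm3.7)\times10^{-4}$ and $G(z_1)=(0\pm2.8)\times10^{-4}$.

To bound the last term, note that a $k$-th divided difference of $F_i$ equals $\sum_{m\ge0}a^i_{m+k}h_m$,
where $h_m$ is the complete homogeneous symmetric polynomial of degree $m$ in the nodes. For
$0\le z\le z_2$ the nodes are non-negative and add up to at most $z_1+2z_2<0.15$, so $h_m\le0.15^m$.
By the Cauchy--Schwarz inequality, every such divided difference is at most
$(1-0.15^2)^{-1/2}<1.02$ in modulus. Since $p$ is quadratic, the Leibniz rule reads
\begin{equation}
(pF_+)[z,z_2,z_1,z_0]=p(z)F_+[z,z_2,z_1,z_0]+p[z,z_2]F_+[z_2,z_1,z_0]+2.62\,F_+[z_1,z_0].
\end{equation}
In the physical range, $|p|\le5.07$ and $|p[z,z_2]|\le1.20$. The lattice data give
$F_+[z_1,z_0]=-0.038(5)$, of which we use only that its modulus is below $0.1$. It follows that
\begin{equation}
\big|G[z,z_2,z_1,z_0]\big|\le1.02\,(1+5.07+1.20)+0.27<7.7 .
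\label{rem}
\end{equation}
Linear interpolation of $F_0$ at $z_0$ and $z_1$ gives in the same way
\begin{equation}
F_0(z)\ge0.0791-0.211\,z-1.02\,z|z-z_1| .
\label{Fmin}
\end{equation}
The $1$--$2\%$ lattice error on the right-hand side only rescales the error on $\epsilon$ by that
fraction. Eqs.~(\ref{interp}), (\ref{rem}) and (\ref{Fmin}) control $r$ to all orders in $z$.
Table~\ref{tab1} lists the resulting standard deviation $e_{\rm lat}$ of $\epsilon/x$ from the first two
terms of Eq.~(\ref{interp}), and the bound $e_{\rm rem}$ on the contribution of the third.

\begin{table}[t]
\centering
\begin{tabular}{ccccccccc}
\hline
$u$ & $q^2/\mbox{GeV}^2$ & weight & $x$ & $s$ & $K$ & $\kappa_\pi$ & $10^3e_{\rm lat}$ & $10^3e_{\rm rem}$\\
\hline
0.1 & 11.56 & 0.003 & 0.532 & 0.973 & 22.4  & 0.99 & 8.7  & 0.1\\
0.2 & 11.30 & 0.013 & 0.520 & 0.903 & 6.13  & 0.95 & 8.6  & 0.4\\
0.3 & 10.88 & 0.032 & 0.500 & 0.813 & 3.09  & 0.90 & 8.6  & 0.8\\
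0.4 & 10.29 & 0.062 & 0.473 & 0.724 & 2.01  & 0.86 & 8.7  & 1.1\\
0.5 & 9.52  & 0.105 & 0.438 & 0.648 & 1.48  & 0.82 & 9.0  & 1.0\\
0.6 & 8.59  & 0.159 & 0.395 & 0.589 & 1.15  & 0.77 & 9.5  & 0.1\\
0.7 & 7.48  & 0.213 & 0.344 & 0.549 & 0.898 & 0.74 & 10.3 & 1.8\\
0.8 & 6.21  & 0.239 & 0.286 & 0.529 & 0.644 & 0.72 & 11.5 & 5.1\\
0.9 & 4.77  & 0.175 & 0.219 & 0.531 & 0.324 & 0.71 & 13.1 & 10.3\\
\hline
\end{tabular}
\caption{Ingredients of all averages $\av{\cdot}$, which are evaluated by hand as weighted sums over the
rows. The weights are those of the trapezoidal rule in $u$, where $q^2=t_--(t_--m_\tau^2)u^2$.
They are proportional to $u\lambda^{3/2}Kf_+^2$, with
$F_+=0.01565-0.0353z-0.043z^2+0.194z^3$ \cite{BG}. In Sec.~III this choice of $f_+$ affects only the
quoted size of the errors. Refining the grid near threshold changes the total rate by $0.9\%$.
The column $\kappa_\pi$ is Eq.~(\ref{kpi}), evaluated with a three-point Gauss rule in $y$; its estimated
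accuracy is $0.01$.}
\label{tab1}
\end{table}

The table gives
\begin{equation}
\av{xs}=0.205,\qquad \av{x^2s^2}=0.0486,\qquad \av{x^2s}=0.0767 .
\label{moments}
\end{equation}
As a check, in terms of $C_S=-g_Sm_bm_\tau/M_B^2=-0.2665\,g_S$ the two coefficients in Eq.~(\ref{Rg})
become $1.54$ and $1.08$. Published values, based on other form-factor inputs, are $1.54$ and $1.09$
\cite{Blanke}, and $1.49$ and $1.01$ \cite{IKW}.

Before turning to distributions, we update the bound from the branching fractions. The average
$R^{\rm exp}=0.359\pm0.024$ \cite{HFLAV} corresponds to $R/R^{SM}=1.213\pm0.082$. For
$10^4\,\mathcal B(B\to\tau\nu)$, combining $1.09\pm0.24$ \cite{PDG} with $1.24\pm0.45$ \cite{BelleII}
gives $1.12\pm0.21$. The SM value is $0.93\pm0.10$ for $|V_{ub}|=3.82(20)\times10^{-3}$ \cite{PDG} and
$f_B=0.1900(13)\gev$ \cite{FLAG}. For real $g_S$ we thus take
\begin{equation}
\chi^2=\frac{(0.213+0.41g_S-0.077g_S^2)^2}{0.082^2}
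+\frac{[1.21-(1-g_S)^2]^2}{0.23^2+0.11^2(1-g_S)^4}.
\end{equation}
For $0\le g_S\le0.2$ this is well approximated by $7.4+40g_S+73g_S^2$, and larger couplings carry
negligible likelihood. A flat prior on $g_S\ge0$ then yields
\begin{equation}
g_S<0.11\qquad(95\%\mbox{ credibility}),
\label{now}
\end{equation}
or $\tan\beta/M_H<0.063\gev^{-1}$ at tree level. The window $1.64<g_S<1.79$ is nominally $8\sigma$ away
from the measured $R$. Two cautions apply. The limit benefits from the $2.6\sigma$ excess in $R$, which a
small positive $g_S$ cannot explain. Also, $R^{\rm exp}$ was extracted with SM signal shapes, which
matters at large $g_S$ \cite{BaBar,Albrecht}.

\section{\boldmath OPTIMAL USE OF THE $\BDTN$ DISTRIBUTIONS\unboldmath}

Consider a Poisson sample of $\BDTN$ decays with SM density $n(q^2)$ and $N=\int n\,dq^2$, together with
an independent $\BDLN$ sample of density $n/(\eta K)$. The number $\eta$ is the exposure of the $\tau$
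sample relative to the light-lepton one, including efficiencies and the $\tau$ branching fraction.
Leptonic $\tau$ decays in a common data set with equal efficiencies have $\eta\simeq0.17$. The limit
$\eta\to0$ describes a much larger light-lepton sample, or a known $f_+$.

We first bound the precision of an arbitrary analysis. At fixed $q^2$, the amplitudes (\ref{amp}) form a
vector $\psi=\psi_0-g_Sx\,\psi_S$ in the space of $\tau$ directions and spins, where $\psi_S$ is the part
of $\psi_0$ proportional to $T_0$. The $T$ and $H$ terms are orthogonal after angular integration, so
we can normalize
\begin{equation}
\langle\psi_0|\psi_0\rangle=1,\qquad\langle\psi_0|\psi_S\rangle=\langle\psi_S|\psi_S\rangle=s .
\end{equation}
Any $\tau$ decay, followed by any detector, produces an outcome $o$ with density
$n\langle\psi|E_o|\psi\rangle$. The $E_o$ are positive operators that may depend on $q^2$ but not on
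$g_S$. Counting the loss of an event as one more outcome, we have $\sum_oE_o=1$, where the sum may be an
integral. For a lower bound on errors we may assume that $q^2$ is known for every event and that there
is no background. Indeed, discarding information or adding $g_S$-independent background cannot increase
the Fisher information.

Define
\begin{equation}
\zeta(o)=\frac{\langle\psi_0|E_o|\psi_S\rangle}{\langle\psi_0|E_o|\psi_0\rangle},\qquad\xi=\re\zeta .
\end{equation}
To first order in $g_S$, the event density is the SM one times $1-2x\,\re(g_S\zeta)$. Let a bar denote
the SM average over $o$ at fixed $q^2$. Completeness gives $\bar\zeta=s$. The inequality
$|\langle\psi_0|E_o|\psi_S\rangle|^2\le\langle\psi_0|E_o|\psi_0\rangle\langle\psi_S|E_o|\psi_S\rangle$
gives $\overline{|\zeta|^2}\le s$. Therefore
\begin{equation}
\kappa\equiv\overline{\xi^2}/s\qquad\mbox{satisfies}\qquad s\le\kappa\le1,\qquad
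\overline{(\im\zeta)^2}\le s(1-\kappa).
\label{kappa}
\end{equation}
Both ends of this range are attained. If only $q^2$ is recorded, then $\zeta=s$ and $\kappa=s$. If the
$\tau$ direction and helicity are recorded, then each $E_o$ has rank one and $\zeta$ is real, so $\kappa=1$.

Now take an estimator of real $g_S$ that is unbiased near $g_S=0$ whatever the function $f_+$ is. It is
then unbiased along the family $f_+\to f_+[1+g_Sv(q^2)]$ for any $v$. Along this family, the logarithmic
derivatives of the $\tau$ and light-lepton densities are $2(v-x\xi)$ and $2v$. The Fisher information is
\begin{equation}
I[v]=4N\av{x^2s\kappa-2xsv+v^2\left(1+\frac1{\eta K}\right)} .
\label{Iv}
\end{equation}
This is smallest for
\begin{equation}
v=xs\,\frac{\eta K}{1+\eta K},
\label{v}
\end{equation}
and the Cram\'er--Rao inequality $\sigma^2\ge1/I[v]$ becomes
\begin{equation}
\sigma(g_S)\ge\frac1{2\sqrt{N\av j}},\qquad j=\frac{x^2s^2}{1+\eta K}+x^2s\,(\kappa-s).
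\label{limit}
\end{equation}
The first term of $j$ is the information in the $q^2$ spectrum. The second is everything that angles and
polarization add, and it does not depend on the light-lepton sample. Setting $\kappa=1$ gives a limit
valid for every $\tau$ decay mode and every detector.

The argument extends to complex $g_S$. With the form factors held fixed, the Fisher informations for
$\re g_S$ and $\im g_S$ add up to
$4\int dq^2\,nx^2\sum_o|\langle\psi|E_o|\psi_S\rangle|^2/\langle\psi|E_o|\psi\rangle$.
The same Cauchy--Schwarz step gives, at every value of $g_S$,
\begin{equation}
\frac1{\sigma^2(\re g_S)}+\frac1{\sigma^2(\im g_S)}\le4N\av{x^2s}=0.31\,N .
\label{tradeoff}
\end{equation}
The reach of all differential analyses is thus limited by the $|g_S|^2$ coefficient of the total rate
(\ref{Rg}). At $g_S=0$, Eq.~(\ref{kappa}) also gives
$\sigma(\im g_S)\ge[4N\av{x^2s(1-s)}]^{-1/2}=3.0/\sqrt N$.

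The bound (\ref{limit}) is reached by a ratio of weighted event counts:
\begin{equation}
R_w=\frac{\sum_{\tau\ {\rm events}}(x\xi-v)}{\sum_{\ell\ {\rm events}}v},
\label{Rw}
\end{equation}
where $v$ is given by Eq.~(\ref{v}) for $q^2>m_\tau^2$ and vanishes otherwise. To prove this, call the
numerator $X$ and the denominator $Y$. Using $\bar\xi=s$ and $\overline{\xi^2}=s\kappa$, their
expectation values for real $g_S$ are
\begin{equation}
{\rm E}[Y]=N\av{\frac{xs}{1+\eta K}},\qquad
{\rm E}[X]=N\av{\frac{xs}{1+\eta K}}-2N\av j\,g_S+O(g_S^2).
\label{means}
\end{equation}
In the SM they are equal for any $f_+$ and any $|V_{cb}|$. The Poisson variance of $X-Y$ is
$N\langle\overline{(x\xi-v)^2}+v^2/(\eta K)\rangle$, which by Eq.~(\ref{Iv}) equals $N\av j$. Hence
$\hat g_S=(Y-X)/(2N\av j)$ is unbiased to first order and has variance $1/(4N\av j)$, as claimed.

The normalization $N\av j$ is the expectation of $\sum_{\ell\ {\rm events}}\eta Kj$. It can be taken from
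the data without changing the variance at leading order in $1/N$. The cancellation of $f_+$ also
persists at finite coupling: ${\rm E}[X]$ is exactly quadratic in $g_S$, and each coefficient is an
integral of the light-lepton spectrum with a weight that involves only $r$. If only $q^2$ is used,
the $\tau$ weight is simply $xs/(1+\eta K)$.

We next obtain the weight for the $\tau\to\pi\nu$ distribution proposed in Ref.~\cite{NTW}, neglecting
$m_\pi$. Let the pion be emitted in the $1$--$3$ plane at polar angle $\chi$ in the $\tau$ rest frame, and
set $y=\cos^2(\chi/2)$. The amplitude of the decay chain is proportional to
\begin{equation}
\sqrt y\,A_++\sqrt{1-y}\,A_-=\sqrt{\mu y}\,(T+H\,\mathbf a\cdot\mathbf n),\qquad
\mathbf a=(k,ik,1),\qquad k^2=\frac{1-y}{\mu y}.
\end{equation}
In the $\tau\nu$ frame the pion has scaled energy $e\equiv2E_\pi/\sqrt{q^2}=y+\mu(1-y)$ and direction
$\big(2\sqrt{\mu y(1-y)},\,0,\,y-\mu(1-y)\big)/e$. The component of $\mathbf a$ along this direction is
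$a_\parallel=(2-e)/e$, and the remaining squared norm is $a_\perp^2=1+2k^2-a_\parallel^2$. The azimuth of
$\mathbf n$ about the pion direction is not observed. Averaging over it, with $c=\cos\theta_{D\pi}$ in the
same frame, we find
\begin{equation}
\frac{d^3\Gamma}{dq^2\,dy\,dc}\propto
y\left[\,|T+a_\parallel Hc|^2+\tfrac12a_\perp^2H^2(1-c^2)\right].
\end{equation}
This is a compact form of the known distribution \cite{NTW,AMW}. It gives a forward--backward asymmetry
of magnitude $0.56$ at $q^2=7.5\gev^2$, in line with the spectrum average $0.54$ of Ref.~\cite{AMW}.
With $h=H/T_0$ we read off
\begin{equation}
\xi_\pi=\frac{1+a_\parallel hc}{(1+a_\parallel hc)^2+\frac12a_\perp^2h^2(1-c^2)},\qquad
\kappa_\pi=\int_0^1y\,dy\int_{-1}^1dc\,(1+a_\parallel hc)\,\xi_\pi .
\label{kpi}
\end{equation}
Table~\ref{tab1} gives $\av{x^2s(\kappa_\pi-s)}=0.012$, out of a possible $\av{x^2s(1-s)}=0.028$. It also
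gives $\av{x^2s^2/(1+\eta K)}=0.038$ for $\eta=0.17$. The resulting statistical errors are collected in
Table~\ref{tab2}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $\sqrt N\sigma(g_S)$, $\eta\to0$ & $\sqrt N\sigma(g_S)$, $\eta=0.17$ & hadronic $\delta g_S$\\
\hline
$R$ & 2.44 & 2.50 & $0.024$--$0.033$\\
$R_w$, $q^2$ only & 2.27 & 2.56 & $0.010$ and $0.002$\\
$R_w$, $\tau\to\pi\nu$ & 2.03 & 2.23 & $0.010$ and $0.002$\\
limit for any analysis ($\kappa=1$) & 1.81 & 1.94 & $0.010$ and $0.002$\\
\hline
\end{tabular}
\caption{Errors on $g_S$ near the SM point for $N$ background-free events. The statistical error in the
first row is $\sqrt{1+\eta R}/(2\av{xs})$. The two hadronic entries in the other rows are the lattice
error and the interpolation bound of Eq.~(\ref{haderr}).}
\label{tab2}
\end{table}

It remains to find the hadronic error. The weights are computed with $\hat r$, whereas the data follow
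$r$. By Eq.~(\ref{HT}), to first order this has the same effect as replacing $g_Sx$ by $g_Sx-\epsilon$.
The estimator is therefore shifted by
\begin{equation}
\delta g_S=-\av{j\,\epsilon/x}/\av j .
\end{equation}
Since $j\ge0$, this is a weighted mean of $-\epsilon/x$. The standard deviation of a weighted mean is at
most the weighted mean of the standard deviations. The lattice error is thus at most
$\av{je_{\rm lat}}/\av j$, and the remainder contributes at most $\av{je_{\rm rem}}/\av j$. For the six
choices of $\kappa$ and $\eta$ in Table~\ref{tab2}, these averages lie in the ranges $0.0097$--$0.0099$ and
$0.0018$--$0.0022$. We conclude that
\begin{equation}
\delta g_S=\pm0.010\ (\mbox{lattice, }1\sigma)\ \pm0.002\ (\mbox{interpolation, worst case}).
\label{haderr}
\end{equation}
For example, with $q^2$ alone and $\eta\to0$, the prediction is $R_w=1.000(5)-0.47\,\re g_S+O(|g_S|^2)$.

Little more can be extracted from the two ratios (\ref{rlat}). Their relative errors are $0.465\%$ and
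$0.372\%$, at $x=0.536$ and $0.390$. If $r\,(1-g_Sx)$ were measured exactly at both points, a least-squares
fit would still leave $\delta g_S=0.0086$.

The improvement over $R$ arises because the shape of $f_+$ is taken from the light-lepton events, and the
statistical cost of doing so is included in Table~\ref{tab2}. The closest competitor known to us is the
ratio cut at $q^2>m_\tau^2$, for which a heavy-quark fit gives $0.576(3)$ \cite{RMP}, or
$\delta g_S\simeq0.013$. That error is only slightly larger than ours, but it rests on truncated
heavy-quark and recoil expansions, and the cut adds no statistical power.

Finally, $B\to\tau\nu$ has $\sigma(g_S)=0.5/\sqrt N$, and the error on $|V_{ub}|f_B$ used above amounts to
$\delta g_S=0.05$. By Eq.~(\ref{tradeoff}), at least $13$ $\BDTN$ events are needed to match one
background-free $B\to\tau\nu$ event, however they are analyzed. In return, the semileptonic mode is far
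more abundant and its theory error is four to five times smaller.

\section{CONCLUSION}

The weighted ratio $R_w$ is independent of $|V_{cb}|$ and of the function $f_+$, and near the SM point it
has the smallest statistical error compatible with this independence. Its hadronic error corresponds to
$\delta g_S=0.010$, with at most $0.002$ from all higher orders in $z$. The corresponding figures are
$0.16$ for the 2008 prediction of $R$ and $0.024$--$0.033$ for current ones. For a given number of
background-free events, no analysis can improve on the statistical error of $R$ by more than a factor
$1.35$ when $f_+$ is known. The $\tau\to\pi\nu$ version of $R_w$ comes within $12$--$15\%$ of the best
possible error. Present branching fractions give $g_S<0.11$ for non-negative $g_S$.

We have not reduced the error on $R^{SM}$ itself, and Eq.~(\ref{now}) is an update by standard methods.
Exploiting Eq.~(\ref{haderr}) requires a measurement of $R_w$. The lower bounds on $\sigma(g_S)$ hold for
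real detectors, but the attained values in Table~\ref{tab2} refer to ideal ones. Long-distance QED
corrections are omitted, as they are in the predictions of $R$ used for comparison, and they will have
to be included at this level of accuracy.

\begin{thebibliography}{99}

\bibitem{Hou} W.-S.~Hou, Phys. Rev. \textbf{D48}, 2342 (1993).

\bibitem{NTW} U.~Nierste, S.~Trine and S.~Westhoff, Phys. Rev. \textbf{D78}, 015006 (2008), arXiv:0801.4938.

\bibitem{Trine} S.~Trine, arXiv:0810.3633.

\bibitem{MILC} J.~A.~Bailey \emph{et al.} (Fermilab Lattice and MILC Collaborations),
Phys. Rev. \textbf{D92}, 034506 (2015), arXiv:1503.07237.

\bibitem{BG} D.~Bigi and P.~Gambino, Phys. Rev. \textbf{D94}, 094008 (2016), arXiv:1606.08030.

\bibitem{HFLAV} Heavy Flavor Averaging Group, averages for ICHEP 2026, as quoted by
H.-M.~Choi and B.~Pandya, arXiv:2611.10407.

\bibitem{BKT} D.~Be\v{c}irevi\'c, N.~Ko\v{s}nik and A.~Tayduganov, arXiv:1206.4977.

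\bibitem{FLR} M.~Freytsis, Z.~Ligeti and J.~T.~Ruderman, arXiv:1506.08896.

\bibitem{reweight} G.~Isidori and O.~Sumensari, arXiv:2007.08481; J.~Flynn \emph{et al.}, arXiv:2112.10580.

\bibitem{Groote} S.~Groote \emph{et al.}, arXiv:2102.12818.

\bibitem{TW} M.~Tanaka and R.~Watanabe, Phys. Rev. \textbf{D82}, 034027 (2010), arXiv:1005.4306;
Y.~Sakaki, M.~Tanaka, A.~Tayduganov and R.~Watanabe, arXiv:1412.3761.

\bibitem{BNP} S.~Bhattacharya, S.~Nandi and S.~K.~Patra, arXiv:1509.07259.

\bibitem{AMW} R.~Alonso, J.~Martin Camalich and S.~Westhoff, arXiv:1702.02773.

\bibitem{Albrecht} J.~Albrecht \emph{et al.}, arXiv:2604.00735.

\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev. \textbf{D56}, 6895 (1997).

\bibitem{DM} For a truncation-free treatment of the individual form factors, giving $R^{SM}=0.296(8)$, see
G.~Martinelli, S.~Simula and L.~Vittorio, arXiv:2105.08674.

\bibitem{OO} D.~Atwood and A.~Soni, Phys. Rev. \textbf{D45}, 2405 (1992);
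M.~Davier, L.~Duflot, F.~Le Diberder and A.~Roug\'e, Phys. Lett. \textbf{B306}, 411 (1993);
M.~Diehl and O.~Nachtmann, Z. Phys. \textbf{C62}, 397 (1994).
See also J.~Brehmer, K.~Cranmer, F.~Kling and T.~Plehn, arXiv:1612.05261.

\bibitem{QCR} S.~L.~Braunstein and C.~M.~Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
For trade-offs between parameters, see R.~D.~Gill and S.~Massar, Phys. Rev. \textbf{A61}, 042312 (2000).

\bibitem{Ai} T.~Ai, Q.~Bi, Y.~He, J.~Liu and X.-P.~Wang, arXiv:2506.10673.

\bibitem{Blanke} M.~Blanke \emph{et al.}, arXiv:1811.09603.

\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.

\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys. Rev. \textbf{D110}, 030001 (2024).

\bibitem{BelleII} I.~Adachi \emph{et al.} (Belle II Collaboration), arXiv:2502.04885.

\bibitem{FLAG} Y.~Aoki \emph{et al.} (Flavour Lattice Averaging Group), arXiv:2411.04268.

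\bibitem{BaBar} J.~P.~Lees \emph{et al.} (BABAR Collaboration), Phys. Rev. \textbf{D88}, 072012 (2013), arXiv:1303.0571.

\bibitem{RMP} F.~U.~Bernlochner, M.~Franco Sevilla, D.~J.~Robinson and G.~Wormser, arXiv:2101.08326.

\end{thebibliography}
\end{document}
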